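# On Yukawa corrections to Drell-Yan production in scalar leptoquark models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drell-Yan (DY) searches constrain scalar leptoquarks (LQs) coupled to heavy quarks only when the Yukawa coupling $Y$ is large. The best signal predictions include next-to-leading order (NLO) QCD effects, but no Yukawa-loop corrections to LQ exchange or production. We calculate these corrections at one loop, with exact kinematics, for both $t$-channel exchange and resonant single-LQ production. For a heavy LQ we also obtain the two-loop correction in closed form. With an $\overline{\rm MS}$ coupling the one-loop terms are shown to be negative for all dilepton masses below the LQ pair threshold, and we bound them independently of parton densities and cuts. They are as large as the NLO QCD corrections and have the opposite sign. In the heavy-mass limit the signal falls by 16% for $Y=2$ and by 30% for $Y=3$, and upper limits of this size move up by 5% and 12%.

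## 1 Introduction

The high-mass tails of dilepton spectra at the Large Hadron Collider (LHC) probe particles that are too heavy to be produced in pairs. LQs are a prime example, since their $t$-channel exchange modifies $pp\to\ell^+\ell^-$ at tree level [1–3]. If they couple mainly to heavy quarks, the small parton luminosity must be compensated by a large Yukawa coupling.

NLO QCD corrections to this process were calculated for the first two generations in [4]. Haisch, Schnell and Schulte [5] treated heavy flavours and matched the result to a parton shower. They included resonant single-LQ production, LQ corrections to the $\gamma$ and $Z$ vertices, and interference with the Standard Model (SM), and derived limits on $Y_{b\mu}$ and $Y_{b\tau}$. Their benchmarks are $Y=2$ and $Y=3$, for which $Y^2/(4\pi)$ is four to nine times larger than $\alpha_s$. Yukawa loops in the signal amplitudes are not part of their calculation.

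Such loops are known in special kinematics. The one-loop matching onto dimension-six operators is given in [6,7], and the two-loop running in [8]. Bigaran, Capdevilla and Nierste [9] related the couplings measured at low energy and in LQ decays at one loop, leaving the process-specific corrections to LQ production open. For a gauge vector LQ, Fuentes-Martín, Isidori, König and Selimović [10] computed the one-loop corrections in the LQ coupling to $b\bar b\to\tau^+\tau^-$ and found an enhancement.

The aim of this article is to extend the prediction of [5] to higher orders in $Y$. We obtain three results which, to our knowledge, are new:

1. the ${\cal O}(Y^6)$ virtual correction to the $q\bar q\to\ell^+\ell^-$ cross section, with exact mass dependence;
2. the ${\cal O}(\alpha_sY^4)$ virtual correction to single-LQ production, which has the same order as the NLO QCD correction to $t$-channel exchange;
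3. the ${\cal O}(Y^8)$ two-loop correction to the DY cross section in the heavy-mass limit, including the quartic LQ coupling.

All calculations are analytic. We have not generated events or refitted data.

Section 2 fixes the model and the renormalisation scheme. Section 3 describes the calculations, and Section 4 bounds the size of the corrections. Their effect on exclusion limits is the subject of Section 5, and Section 6 concludes. The two-loop diagrams are evaluated in Appendix A.

## 2 Theoretical framework

We consider either of the weak singlets $S=S_1,\tilde S_1$ of [5], with

$$
{\cal L}\supset\left(Y\,\bar q^{\,c}\ell\,S^\dagger+{\rm h.c.}\right)-\frac\lambda2\,(S^\dagger S)^2 . \tag{2.1}
$$

The fields $q$ and $\ell$ are massless and right-handed. As in the analyses of [5], one entry of the Yukawa matrix is non-zero, unless stated otherwise. The Higgs-portal coupling is set to zero. The expansion parameters are

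$$
a=\frac{|Y|^2}{16\pi^2},\qquad a_\lambda=\frac{\lambda}{16\pi^2}. \tag{2.2}
$$

Fields and couplings are renormalised in the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions. The LQ mass and width are defined by the complex pole $\bar s=M^2-iM\Gamma$. We write $L=\ln(\mu^2/M^2)$, and all numerical values refer to $\mu=M$.

With $\chi=\ell^c$ one has $\bar q^{\,c}\ell=\bar\chi q$. Along a fermion line, emission vertices $E$ ($q\to\chi S$) therefore alternate with absorption vertices $A$ ($\chi S\to q$), and every scalar line joins an $E$ to an $A$. In particular, the Yukawa vertex has no one-loop Yukawa correction, since this would join the two ends of a string $EAE$.

The LQ amplitude for $q(p_1)\bar q(p_2)\to\ell^-(p_3)\ell^+(p_4)$ has a single helicity structure. It equals a form factor $F$ times the tree-level matrix element of

$$
O=(\bar q\chi)(\bar\chi q)=-\tfrac12(\bar q\gamma^\mu q)(\bar\chi\gamma_\mu\chi)=\tfrac12(\bar q\gamma^\mu q)(\bar\ell\gamma_\mu\ell). \tag{2.3}
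$$

We use $s=m_{\ell\ell}^2$, $t=(p_1-p_4)^2$ and $u=(p_1-p_3)^2$. At Born level $F=|Y|^2/(M^2-t)$.

The inverse propagators are written as $\not p\,(1+A_f)$ and $p^2(1+\Pi)-m^2$. This defines $m$ at zero momentum and absorbs all tadpoles. At one loop $A_q=a\alpha$ and $A_\ell=Na\alpha$, with $N=3$ colours and

$$
\alpha(p^2)=-\int_0^1\!dz\,z\ln\frac{z\,[m^2-(1-z)p^2]}{\mu^2},\qquad 
\Pi(p^2)=a\left[2-\ln\frac{-p^2}{\mu^2}\right]. \tag{2.4}
$$

To this order $m^2=M^2[1+a(2+L)]$, and the real parts of the residues are

$$
Z_qZ_\ell=1-a(1+2L),\qquad Z_S=1-a(1+L). \tag{2.5}
$$

The width at $\mu=M$ is thus

$$
\Gamma/M=\pi a\,Z_qZ_\ell Z_S=\pi a\,(1-2a). \tag{2.6}
$$

## 3 Calculation of the Yukawa corrections

### 3.1 Non-resonant production at one loop

The one-loop amplitude consists of the fermion residues, the LQ self-energy and one box. With $\tau=-t/M^2$, the self-energy multiplies the Born term by

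$$
1-\frac{t\,\Pi(t)-M^2\,{\rm Re}\,\Pi(M^2)}{t-M^2}=1-a\,[2+L-h(\tau)],\qquad h(\tau)=\frac{\tau\ln\tau}{1+\tau}. \tag{3.1}
$$

In the box, the quark and lepton lines exchange two LQs. It is finite, and with $k'=k-p_1+p_3$ it reads

$$
i{\cal M}_{\rm box}=-|Y|^4\!\int\!\frac{d^4k}{(2\pi)^4}\,
\frac{[\bar v_2\not k\,u_1]\,[\bar u_4\not k'\,v_3]}{k^2\,[(k-p_1)^2-M^2]\,k'^2\,[(k+p_2)^2-M^2]} . \tag{3.2}
$$

Assign Feynman parameters $x_1,\dots,x_4$ to the denominators in the order shown, and call the shifted loop momentum $l$. By the Dirac equation, $k\to l-x_3p_3$ on the quark line and $k'\to l-x_1p_1$ on the lepton line. The two lines have opposite chirality, so

$$
\gamma^\mu\otimes\gamma_\mu=2\langle23\rangle[41],\qquad \not p_3\otimes\not p_1=-u\,\langle23\rangle[41].
$$

The numerator therefore becomes $(l^2/4-ux_1x_3/2)\,\gamma^\mu\otimes\gamma_\mu$. Integrating over $l$ and using (2.3) gives $F_{\rm box}=-a|Y|^2B/M^2$, where

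$$
B(s,u)=M^2\!\int\! d^4x\,\delta\Big(1-\sum_i x_i\Big)\frac{n}{(n-x_1x_3u-i0)^2},\qquad n=(x_2+x_4)M^2-x_2x_4s . \tag{3.3}
$$

In the notation of [11], $B=M^2(uD_{13}-2D_{00})$ with arguments $(0,0,0,0,s,u;M^2,0,M^2,0)$.

Adding (2.5), (3.1) and the box, we arrive at our first result,

$$
\boxed{\;F=\frac{|Y|^2}{M^2-t}\,(1+a\,\delta_{\rm DY}),\qquad 
\delta_{\rm DY}=-3-3L+h(\tau)-(1+\tau)\,B(s,u)\;} \tag{3.4}
$$

The squared LQ amplitude is multiplied by $1+2a\,{\rm Re}\,\delta_{\rm DY}$. Its interference with the SM Born amplitude far above the $Z$ pole is multiplied by $1+a\,{\rm Re}\,\delta_{\rm DY}$. Since $B(0,0)=1/2$, one has $\delta_{\rm DY}\to-7/2-3L$ for $s\ll M^2$.

Other couplings change only the weights of the three contributions:

$$
\delta_{\rm DY}=-\frac{n_F}{4}(1+2L)-n_S\,[2+L-h(\tau)]-n_B\,(1+\tau)B . \tag{3.5}
$$

For a general Yukawa matrix, with $a$ built from the entry $Y_{q\ell}$ that appears at Born level, the sums over internal flavours give

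$$
n_F=\frac{4\,{\rm Re}\,[Y^*_{q\ell}(YY^\dagger Y)_{q\ell}]}{|Y_{q\ell}|^4},\qquad 
n_S=\frac{{\rm tr}\,YY^\dagger}{|Y_{q\ell}|^2},\qquad 
n_B=\frac{(YY^\dagger)_{qq}(Y^\dagger Y)_{\ell\ell}}{|Y_{q\ell}|^4}. \tag{3.6}
$$

### 3.2 Resonant production at one loop

The process $q(p_1)g(k)\to\ell^+(p_2)S(p_3)$ is important in searches that require a $b$-jet [5]. With a single coupling, the branching ratio for $S\to q\ell^-$ remains one at this order. In the pole approximation it is therefore enough to correct the production rate.

In this subsection $s=(p_1+k)^2$, $t=(p_2-k)^2$ and $u=(p_1-p_2)^2$. We choose gluon polarisations with $\varepsilon\cdot p_1=0$. Up to couplings and colour, the amplitude is

$$
{\cal A}=\sqrt{Z_qZ_\ell Z_S}\;\bar u_2\left[F_q\,\frac{\not k\not\varepsilon}{s}+F_S\,\frac{2p_3\cdot\varepsilon}{u-M^2}\right]u_1 , \tag{3.7}
$$

with $F_q=F_S=1$ at Born level. There are no one-loop boxes, because removing the gluon from such a box would leave a one-loop Yukawa vertex. Each form factor is thus a gluon vertex correction combined with the adjacent self-energy.

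**LQ line.** The $gSS$ vertex has two structures, $(p+p')^\mu$ and $k^\mu$. For a real gluon the second drops out. The Ward identity fixes the coefficient of the first to be the difference of the two inverse propagators divided by $p^2-p'^2$. With one leg at the pole, the vertex correction cancels the self-energy, so $F_S=1$. Replacing the complex pole by $M^2$ changes the amplitude at this order only by a relatively imaginary term, which does not affect the cross section.

**Quark line.** The gluon couples only to the LQ in the loop. Because $\varepsilon\cdot p_1=\varepsilon\cdot k=0$, only the term quadratic in the shifted loop momentum survives, and it is proportional to $\not\varepsilon$. Give the two LQ propagators the Feynman parameters $z(1-w)$ and $zw$. The argument of the logarithm is then $z[M^2-(1-z)ws]$, and the Jacobian is $z$. The vertex correction is therefore $a\int_0^1dw\,\alpha(ws)$, where the Ward identity at $k=0$ fixes the normalisation. Hence

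$$
F_q=1+a\left[\int_0^1\!dw\,\alpha(ws)-\alpha(s)\right]\equiv1-a\,f(r),\qquad r=\frac{s}{M^2}+i0 . \tag{3.8}
$$

From (2.4), $\alpha(s)-\alpha(0)=\sum_{j\ge1}r^j/[j(j+1)(j+2)]$. Inserting this series and continuing analytically gives

$$
f(r)=\sum_{j\ge1}\frac{r^j}{(j+1)^2(j+2)}=\frac{{\rm Li}_2(r)-1}{r}-\frac{(1-r)\ln(1-r)}{r^2}-\frac12 . \tag{3.9}
$$

Let $\rho=u/(u-M^2)$. Summed over spins, the two Born structures in (3.7) have squares $-2t/s$ and $-4\rho^2t/s$, and their interference is $4\rho\,t/s$. It follows that

$$
\sum|{\cal A}|^2=-Z_qZ_\ell Z_S\,\frac{2t}{s}\left(\rho^2+|F_q-\rho|^2\right).
$$

Expanding in $a$ yields our second result,

$$
\boxed{\;\frac{d\hat\sigma}{d\hat\sigma_{\rm Born}}=1+a\,\delta_{\rm res},\qquad 
\delta_{\rm res}=-2-3L-\frac{2M^2(M^2-u)}{M^4+u^2}\,{\rm Re}f(r)\;} \tag{3.10}
$$

In both (3.4) and (3.10), the $\mu$ dependence cancels against $d\ln|Y|^2/d\ln\mu^2=3a$.

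### 3.3 Heavy-mass limit at two loops

Exclusion contours rise roughly linearly with $M$ [5]. The largest couplings thus occur where $s/M^2$ is smallest, and there $F$ tends to a constant $C$. Without gauge interactions, the light fields interact only through operators of dimension six and higher. Soft loop momenta are then power suppressed, and $C$ can be computed at zero external momenta.

The two-loop diagrams follow from the alternation rule of Section 2. Besides self-energies on the external legs and on the exchanged LQ, there are five classes:

- a line $EAEAE$ whose middle vertex emits the exchanged LQ, with the other four vertices contracted crosswise, and its conjugate;
- a line $EAE$ whose three scalars meet the exchanged LQ in a quartic vertex, and its conjugate;
- the one-loop box with a self-energy on one of its four lines;
- nested boxes, in which one line has four vertices and its outer two are joined;
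- the ladder and the crossed exchange of three scalars between lines $EAE$ and $AEA$.

The only other candidate is a box whose scalars rescatter through $\lambda$. It vanishes because its integrand is odd in each loop momentum.

The diagrams are evaluated in Appendix A. We use $\zeta_2=\pi^2/6$ and $c=2\sqrt3\,{\rm Cl}_2(\pi/3)\simeq3.5159$. At $\mu=m$ and $N=3$, the contributions relative to $|Y|^2/m^2$ are:

| Contribution | Value |
|---|---|
| both Yukawa vertices | $(2\zeta_2-4)\,a^2+4(4-\zeta_2-c)\,aa_\lambda$ |
| one-loop box | $-a/2$ |
| boxes with self-energies | $a^2/2$ |
| nested boxes | $2a^2$ |
| three-scalar exchange | $(c+\zeta_2-3)\,a^2$ |

Adding the Born term and multiplying by $Z_qZ_\ell=1-a+(4+\zeta_2/2)a^2$, we find

$$
C=\frac{|Y(m)|^2}{m^2}\left[1-\frac32a+\left(\frac72\zeta_2+c\right)a^2+4(4-\zeta_2-c)\,aa_\lambda\right]. \tag{3.11}
$$

It remains to trade $m$ for $M$. Solving $\bar s\,[1+\Pi(\bar s)]=m^2$ with (2.4) and the two-loop self-energy (A.11) gives

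$$
\frac{\bar s}{m^2}=1-(2+i\pi)\,a+\left(\frac{97}4-20\zeta_2+4i\pi\right)a^2+\left(4c-\frac{25}2\right)a_\lambda^2 . \tag{3.12}
$$

The real part is $M^2/m^2$. The one-loop running then gives $|Y(m)|^2=|Y(M)|^2(1+6a^2)$. Our third result, at $\mu=M$, is

$$
\boxed{\;C=\frac{|Y|^2}{M^2}\left[1-\frac72a+\left(\frac{133}4-\frac{11\pi^2}4+c\right)a^2+4(4-\zeta_2-c)\,aa_\lambda+\left(4c-\frac{25}2\right)a_\lambda^2\right]} \tag{3.13}
$$

Numerically, the two-loop terms are $9.62\,a^2-4.64\,aa_\lambda+1.56\,a_\lambda^2$. Adding them to the bracket in (3.4) gives an amplitude that is exact at one loop and correct at two loops up to terms that vanish for $s/M^2\to0$.

## 4 Phenomenological analyses

### 4.1 Dilepton tails

The correction (3.4) can be bounded at every phase-space point with $s\le4M^2$. In this region $n\ge0$, because $4x_2x_4\le x_2+x_4$. Since $u\le0$, equation (3.3) implies

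$$
0<B(s,u)\le B(s,0)=\sum_{j\ge0}\frac{(j!)^2\,r^j}{(2j+1)!\,(j+1)(j+2)}
=\frac{\theta\sin2\theta-\theta^2\cos2\theta-\sin^2\theta}{2\sin^4\theta}, \tag{4.1}
$$

where $r=s/M^2=4\sin^2\theta$. The right-hand side is $0.531$ at $r=1$ and $\pi^2/8-1/2$ at $r=4$.

Using $\ln\tau\le\tau-1$, we also have

$$
h'(\tau)=\frac{1+\tau+\ln\tau}{(1+\tau)^2}\le\frac{2\tau}{(1+\tau)^2}\le\frac12\le B(s,0).
$$

Thus $h(\tau)-(1+\tau)B(s,0)$ decreases on the physical interval $0\le\tau\le r$. Furthermore, $h$ is negative for $\tau<1$ and increasing for $\tau>1$. These two facts give

$$
-3+h(r)-(1+r)B(s,0)\;\le\;\delta_{\rm DY}\;<\;-3+\max[0,h(r)] . \tag{4.2}
$$

The interval widens with $r$, so

$$
\begin{aligned}
-4.07<\delta_{\rm DY}<-3\quad&\text{for } m_{\ell\ell}\le M,\\
-5.56<\delta_{\rm DY}<-1.89\quad&\text{for } m_{\ell\ell}\le2M .
\end{aligned} \tag{4.3}
$$

Because the bounds are pointwise, they survive integration with any non-negative parton densities, cuts and efficiencies.

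We can compare them directly with the corrections reported in [5]. The signal region $m_{\mu\mu}\in[2070,6000]$ GeV used there lies below the pair threshold for $M\ge3$ TeV. All entries are relative to the Born $t$-channel rate.

| Configuration | NLO QCD [5] | One-loop Yukawa |
|---|---|---|
| $Y_{b\mu}=2$, $M=3$ TeV, signal region | $+20\%$ | between $-29\%$ and $-9\%$ |
| $Y_{b\mu}=2$, $M=5$ TeV, signal region | $+10\%$ | between $-29\%$ and $-9\%$ |
| $Y_{b\mu}=3$, $M=m_{\mu\mu}=3$ TeV | $+25\%$ | between $-47\%$ and $-34\%$ |

For $Y_{b\mu}=2$, the electroweak and interference effects in this signal region are at most 3% and 1% [5]. The Yukawa correction is larger than both.

In the heavy-mass limit with $\lambda(M)=0$, equation (3.13) multiplies the $t$-channel rate by

$$
K=1-7a+31.5\,a^2 . \tag{4.4}
$$

At $Y=3$ the second-order term adds ten percentage points, so it is needed at such couplings. The quartic coupling matters much less: $\lambda=1$ changes $K$ by about $0.003$ at $Y=3$.

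### 4.2 Resonant contribution

The correction (3.10) is negative at all energies. To see this, define $g(r)=r\,[{\rm Re}f(r)+1/2]$ for $r\ge1$. Then $g(1)=\zeta_2-1$ and

$$
-\frac{\ln r}{r}\le g'(r)=\frac{r-(r-1)\ln(r-1)}{r^2}\le\frac2{r^2}. \tag{4.5}
$$

Integrating gives $-\frac12\ln^2r<g\le\zeta_2+1-2/r$, and hence $-2/e^2<g/r\le(\zeta_2+1)^2/8$. This means $-0.78<{\rm Re}f<0.38$. The factor multiplying ${\rm Re}f$ in (3.10) lies between $0$ and $1+\sqrt2$, so

$$
-3<\delta_{\rm res}<0 . \tag{4.6}
$$

At threshold $\delta_{\rm res}=1-\pi^2/3\simeq-2.29$. This is a reduction of 6% for $Y=2$ and of 13% for $Y=3$.

### 4.3 Dependence on the definition of the coupling

A calculation without Yukawa loops does not distinguish between definitions of $Y$ that differ at relative order $a$. The size of the corrections depends on this choice.

Defining an on-shell coupling by $\Gamma=|Y_{\rm OS}|^2M/(16\pi)$ adds $2$ to both $\delta_{\rm DY}$ and $\delta_{\rm res}$, by (2.6). The DY correction then remains negative for $m_{\ell\ell}\le M$. In the heavy-mass limit it changes the rate by $-3a$, which is $-17\%$ at $Y_{\rm OS}=3$.

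No definition removes both corrections, because $\delta_{\rm DY}-\delta_{\rm res}$ is scheme independent. Likewise, eliminating $Y$ between (2.6) and (3.13) gives a relation between physical quantities,

$$
C=\frac{16\pi\Gamma}{M^3}\left[1-\frac{3\,\Gamma}{2\pi M}+\dots\right]. \tag{4.7}
$$

Without the box, (4.7) corresponds to $Y_{\rm high}/Y_{\rm low}=1+a/2$ in the language of [9]. This also follows from the counterterms in eqs. (2.6) and (2.8) of that work, since $Y+\delta Y$ must be the same in both schemes. Equation (2.9) of its arXiv version takes the difference of the counterterms in the reverse order, and so finds the opposite sign.

## 5 Exclusion limits

Consider a counting analysis that gives the limit $|Y|<Y_0$ when Yukawa loops are ignored, and let $a_0=Y_0^2/(16\pi^2)$. Its signal yield is a sum, over channels and phase-space cells, of terms $N_j\propto|Y|^{2k_j}$. Here $k_j=2$ for the squared $t$-channel amplitude, and $k_j=1$ for interference and resonant production.

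Neglecting terms of relative order $\alpha_sa$, our corrections replace $N_j$ by $N_j(1+k_ja\,{\rm Re}\,\delta_j)$. Keeping the excluded yield fixed gives, to first order,

$$
\frac{Y_{\rm lim}}{Y_0}=1-\frac{a_0}2\langle\delta\rangle,\qquad
\langle\delta\rangle=\frac{\sum_jk_jN_j\,{\rm Re}\,\delta_j}{\sum_jk_jN_j}. \tag{5.1}
$$

The couplings $Y_{b\mu}$ and $Y_{b\tau}$ belong to $\tilde S_1$, which interferes constructively with the SM [5]. All weights are then non-negative, and $\langle\delta\rangle$ is an average of the corrections bounded in Section 4. By (4.3) and (4.6), every such limit on the $\overline{\rm MS}$ coupling that uses events with $m_{\ell\ell}\le2M$ becomes weaker, with or without a $b$-tag. For a non-resonant sample with $m_{\ell\ell}\le M$,

$$
1+1.5\,a_0<\frac{Y_{\rm lim}}{Y_0}<1+2.04\,a_0 . \tag{5.2}
$$

In the heavy-mass limit no assumption about the statistical method or the sign of the interference is needed. The signal depends only on $C$, so the limit is $C<Y_0^2/M^2$. Inverting (3.13) for $\lambda(M)=0$ gives

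$$
\frac{Y_{\rm lim}}{Y_0}=1+\frac74\,a_0+5.91\,a_0^2 . \tag{5.3}
$$

The table lists the rate factor (4.4) at $Y=Y_0$ and the corrected limit (5.3).

| $Y_0$ | $K$, one loop | $K$, two loops | $Y_{\rm lim}$, one loop | $Y_{\rm lim}$, two loops |
|---|---|---|---|---|
| 1 | 0.956 | 0.957 | 1.01 | 1.01 |
| 2 | 0.823 | 0.843 | 2.09 | 2.10 |
| 3 | 0.601 | 0.703 | 3.30 | 3.36 |
| 4 | 0.291 | 0.614 | 4.71 | 4.95 |

Exclusion contours that are straight lines at Born level therefore bend upwards. At $Y_0=4$ the second-order term in $K$ is almost half of the first-order term, so the last row is only indicative.

## 6 Conclusions and outlook

We have extended the description of DY production in scalar LQ models beyond the leading order in the Yukawa coupling. The one-loop corrections to non-resonant and resonant production are (3.4) and (3.10), and the two-loop heavy-mass amplitude is (3.13). For the benchmarks of Section 4.1, the new terms are comparable to the NLO QCD corrections of [5] and opposite in sign. The limits on the $\overline{\rm MS}$ couplings become more accurate and somewhat weaker.

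Both one-loop results are infrared-finite functions of the Born kinematics, so they can be added to existing generators as event weights. A full recast of the LHC searches requires this step, which we have not taken.

We have also not calculated corrections of relative order $\alpha_sa$ or $\alpha_s^2$, which may be comparable to the two-loop Yukawa term. Production of an on-shell LQ with two hard fermions, such as $q\bar q\to S\,\bar q\,\ell^+$, is separately finite. Like LQ pair production, it is not part of the signal considered here.

## A Supplementary material: two-loop diagrams

We work in Euclidean space with $m=\mu=1$ and keep $N$ general. The propagators are $1/(i\not k)$ and $1/(k^2+1)$, and the vertices are $-Y$ and $-\lambda(\delta\delta+\delta\delta)$. Each loop has the measure $d^dk/\pi^{d/2}$, with a factor $e^{\gamma_E\epsilon}$ understood. We abbreviate

$$
x=k^2,\qquad y=l^2,\qquad D=(k-l)^2+1,\qquad \sigma=1+x+y .
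$$

Let $T=\Gamma(\epsilon-1)$ be the tadpole. Let $I_n$ be the two-loop vacuum integral with three propagators, of which $n$ have unit mass and the others are massless. With $P=\Gamma(1+\epsilon)^2/[(1-\epsilon)(1-2\epsilon)]$, one has, up to ${\cal O}(\epsilon)$ [12],

$$
\begin{aligned}
T^2&=P\Big(\frac1{\epsilon^2}-\frac1\epsilon-1\Big),& I_1&=-P\Big(\frac1{2\epsilon^2}+\zeta_2\Big),\\
I_2&=-\frac P{\epsilon^2},& I_3&=-P\Big(\frac3{2\epsilon^2}-c\Big).
\end{aligned} \tag{A.1}
$$

In $d$ dimensions the subtracted one-loop self-energies are

$$
\alpha(y)=\frac1y\int_k\frac{k\cdot l}{xD}-\frac1{2\epsilon},\qquad 
\frac{\Pi(x)}a=Gx^{-\epsilon}-\frac1\epsilon,\qquad G=\frac{\Gamma(\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)}. \tag{A.2}
$$

The poles that remain below are removed by the two-loop $\overline{\rm MS}$ counterterms.

### A.1 Fermion self-energies

For a scalar propagator $\Delta(x)$, expanding to first order in the external momentum gives the loop function

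$$
-\frac2d\int_k\Delta'(x)=\frac{2(1-\epsilon)}d\int_k\frac{\Delta(x)}x .
$$

We insert the fermion self-energy into the first form and use $2k\cdot l=\sigma-D$. We insert the scalar self-energy into the second form. The results are

$$
\begin{aligned}
\alpha_F&=-\frac2d\left[\frac{I_1-I_2-\epsilon T^2}2-\frac{\Gamma(\epsilon)}{2\epsilon}\right]
=\frac1{8\epsilon^2}-\frac1{16\epsilon}-\frac{13}{32}+\frac{\zeta_2}4,\\
\alpha_S&=-\frac{2(1-\epsilon)}d\left[\frac{\Gamma(\epsilon)\Gamma(2\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-\epsilon)}-\frac{\Gamma(\epsilon)}\epsilon\right]
=\frac1{4\epsilon^2}-\frac3{8\epsilon}-\frac3{16}-\frac{\zeta_2}2 .
\end{aligned}\tag{A.3}
$$

Including colour factors,

$$
A_q(0)=\frac a4+a^2(N\alpha_F+\alpha_S),\qquad A_\ell(0)=\frac{Na}4+Na^2(\alpha_F+\alpha_S).
$$

The finite parts, with $Z_f=1/[1+A_f(0)]$, give the product $Z_qZ_\ell$ used in Section 3.3.

### A.2 Yukawa vertex

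The relative correction to one vertex is $a^2v_Y+(N+1)aa_\lambda v_\lambda$, where

$$
\begin{aligned}
v_Y&=\int_{k,l}\frac{k\cdot l}{xy(1+x)(1+y)(k+l)^2}=\frac{T^2}2-I_1+I_2=-\frac1{2\epsilon}-2+\zeta_2,\\
v_\lambda&=\int_{k,l}\frac{k\cdot l}{xy(1+x)(1+y)D}=\frac{I_1-I_3-T^2}2=\frac1{2\epsilon}+2-\frac{\zeta_2+c}2 .
\end{aligned}\tag{A.4}
$$

The first line uses $2k\cdot l=(k+l)^2-x-y$. The second uses $2k\cdot l=(1+x)(1+y)-xy-D$.

### A.3 Boxes

Once the self-energies are subtracted, all boxes are finite. We may therefore use four-dimensional Dirac algebra.

**Self-energy insertions.** The one-loop box is $-\frac a2\int_0^\infty dx/(1+x)^2$. Dressing its four lines adds

$$
\frac{a^2}2\int_0^\infty\!\frac{dx}{(1+x)^2}\left[(N+1)\,\alpha(x)+\frac{2x(2-\ln x)}{1+x}\right]=\frac{a^2}2 . \tag{A.5}
$$

Here $\alpha(x)=1+1/(2x)-(1+x)^2\ln(1+x)/(2x^2)$. The first term integrates to zero and the second to one.

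**Nested boxes.** The colour factor is $N$ if the extra scalar spans the quark line and $1$ if it spans the lepton line. The Dirac structure is $\not l\,(\not k+\not l)\not l\otimes\not k$. Averaging over directions and using (2.3) gives

$$
-\frac{(N+1)a^2}2\int_{k,l}\frac{y\,k\cdot l+2(k\cdot l)^2-xy}{xy^2(k+l)^2(1+x)^2(1+y)} .
$$

With $p=k+l$, the numerator is $p^2\,k\cdot l-x\,l\cdot p$. The first term gives an odd integrand and drops out. Integrating the second over $p$ leaves

$$
\frac{(N+1)a^2}2\int_0^1\!dz\int_0^\infty\!dy\,\frac{z}{(1+y)[1+(1-z)y]}=\frac{(N+1)a^2}2 . \tag{A.6}
$$

**Three-scalar exchange.** The ladder has the structure $\not l\not k\otimes\not l\not k$ and colour factor $1$. The crossed graph has $\not l\not k\otimes\not k\not l$ and colour factor $N$. Since $\sigma^{\mu\nu}P_R\otimes\sigma_{\mu\nu}P_L=0$, both structures reduce to $(k\cdot l)^2$. The sum is $(N+1)a^2W$, with

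$$
W=\int_{k,l}\frac{(k\cdot l)^2}{x^2y^2(1+x)(1+y)D}. \tag{A.7}
$$

We evaluate this convergent scalar integral in $d$ dimensions. The identities

$$
\frac{4(k\cdot l)^2}D=\frac{\sigma^2}D-\sigma-2k\cdot l,\qquad \sigma^2=x^2y^2+(1+x)(1+y)(\sigma-xy)
$$

give $4W=I_3+T^2+V_{22}+2V_{12}-V_{11}$, where

$$
V_{ij}=\int_{k,l}\frac1{x^iy^jD}=\frac{\Gamma(\frac d2-i)\,\Gamma(\frac d2-j)\,\Gamma(i+j-\frac d2)\,\Gamma(i+j+1-d)}{\Gamma(i)\,\Gamma(j)\,\Gamma(\frac d2)} .
$$

Explicitly, $V_{11}=I_1$, $V_{12}=(1-2\epsilon)I_1$ and $V_{22}=-2(1+\epsilon)(1-2\epsilon)I_1$. All poles cancel, leaving

$$
4W=c+\zeta_2-3 . \tag{A.8}
$$

### A.4 LQ self-energy

At order $a^2$ the alternation rule allows only a self-energy insertion on either fermion of the one-loop bubble. The total weight is $N+1$. The discontinuity of (A.2) gives the representation

$$
\alpha(y)=\alpha(0)-\int_1^\infty\!\frac{d\omega}{\omega}\,\varrho(\omega)\,\frac y{\omega+y},\qquad 
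\varrho(\omega)=\frac{\Gamma(2-\epsilon)}{\Gamma(3-2\epsilon)}\,\frac{(\omega-1)^{2-2\epsilon}}{\omega^{2-\epsilon}}, \tag{A.9}
$$

with $\alpha(0)=2\Gamma(\epsilon)/d-1/(2\epsilon)$.

The constant $\alpha(0)$ multiplies the massless bubble. The dispersive term gives a bubble with squared mass $\omega$ in one denominator. Up to a constant and terms of ${\cal O}(\epsilon)$, that bubble is

$$
(x+\omega)\,\Gamma(\epsilon)\!\int_0^1\!\frac{dz}{[z(\omega+(1-z)x)]^{\epsilon}}
=x\left[\frac{2\Gamma(\epsilon)\,\omega^{-\epsilon}}{2-\epsilon}+2\sum_{j\ge1}\frac{(-x/\omega)^j}{j(j+1)(j+2)}\right].
$$

The $\omega$ integrals are beta functions. For $|x|\le1$ we obtain

$$
\begin{aligned}
\frac{\Pi^{(2)}(x)}{(N+1)a^2}&=-\alpha(0)\,Gx^{-\epsilon}+\frac{\Gamma(\epsilon)\Gamma(2\epsilon)\Gamma(2-\epsilon)}{2-\epsilon}+R(x)\\
&=\frac1{4\epsilon^2}-\frac3{8\epsilon}-\frac{11}{16}+\frac{\zeta_2}2+\frac{\ln x}4+R(x),\\
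R(x)&=2\sum_{j\ge1}\frac{(-x)^j}{[j(j+1)(j+2)]^2}.
\end{aligned}\tag{A.10}
$$

On shell, $\ln x=-i\pi$ and $R(-1)=3\zeta_2-39/8$.

The quartic coupling adds $-(N+1)a_\lambda^2$ times the equal-mass sunrise integral to the Euclidean inverse propagator. This integral is $I_3$ at zero momentum. On shell it has the known value [13]

$$
-\Gamma(1+\epsilon)^2\left(\frac3{2\epsilon^2}+\frac{17}{4\epsilon}+\frac{59}8\right).
$$

The difference of the two is $1/(4\epsilon)+25/8-c$. The renormalised two-loop self-energy at $p^2=m^2$ is therefore

$$
\Pi^{(2)}=(N+1)\left[\left(\frac72\zeta_2-\frac{89}{16}-\frac{i\pi}4\right)a^2+\left(\frac{25}8-c\right)a_\lambda^2\right]. \tag{A.11}
$$

### A.5 Cross-checks

First, the one-loop poles and the simple poles of the two-loop self-energies and vertices give

$$
\frac{d\ln Y}{d\ln\mu}=\frac{N+3}2\,a+\frac{2-7N}4\,a^2-2(N+1)\,aa_\lambda+\frac{N+1}2\,a_\lambda^2 . \tag{A.12}
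$$

For $N=2$, the model (2.1) has the interactions of the SM tau-Higgs sector, with $\lambda=2\lambda_H$. Equation (A.12) then reproduces the known one- and two-loop coefficients $\frac52y_\tau^2$ and $-3y_\tau^4-12\lambda_Hy_\tau^2+6\lambda_H^2$ [14].

Second, the imaginary part of the pole (3.12) gives $\Gamma/M=\pi a(1-2a)$. This agrees with (2.6), which was obtained from the decay amplitude.

Third, a Mellin-Barnes representation of $R$ shows that the finite part of (A.10) tends to $-\frac14\ln^2x+\frac74\ln x-\frac{57}{16}$ at large $x$. Inserting the massless self-energy $Gy^{-\epsilon}/2-1/(2\epsilon)$ directly into the bubble gives the same expression, including the constant.
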